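\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sp}{\mathbb S}
\newcommand{\I}{\mathbb I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The degenerate thin obstacle problem by linearisation]{A short proof of regularity in the degenerate thin obstacle problem with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

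\begin{abstract}
We give a short proof of the theorems of Banerjee, Buseghin and Garofalo on the optimal regularity, and on the $C^{1,\gamma}$ smoothness of the regular set, in the thin obstacle problem for $\dv(y^aA(x)\nabla)$ with Lipschitz coefficients. The proof rests on one linearisation lemma in $L^2$. It needs no a priori H\"older estimate, no monotonicity formula with variable coefficients and no epiperimetric inequality. It also covers the range $-1<a<0$, which was left open in their work.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}\label{S:intro}

The purpose of this paper is to give a short proof of the two main results of Banerjee, Buseghin and Garofalo \cite{BBG} on the thin obstacle problem
\begin{equation}\label{prob}
\begin{cases}
\dv(y^aA(x)\nabla U)=0 & \text{in } \B_1^+,\\
\min\{U(x,0)-\psi(x),\,-\p_y^aU(x,0)\}=0 & \text{on } B_1.
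\end{cases}
\end{equation}
Here $X=(x,y)\in\R^n\times(0,\infty)$, $\B_1^+$ is the unit half-ball, $B_1$ is its flat face, and $\p_y^aU(x,0)=\lim_{y\to0^+}y^aU_y(x,y)$. As in \cite{BBG}, solutions are understood in the variational sense, and the matrix $A(x)$ is symmetric, uniformly elliptic, Lipschitz continuous, independent of $y$, and such that
\begin{equation}\label{type}
A(x)e_{n+1}=e_{n+1}.
\end{equation}
The free boundary $\Gamma_\psi(U)$ is the boundary in $B_1$ of the set $\{U(\cdot,0)=\psi\}$. Throughout,
\[
-1<a<1,\qquad s=\frac{1-a}2,\qquad \ka=1+s=\frac{3-a}2 .
\]
The first result is the optimal regularity of the solution.

\begin{theorem}\label{optreg}
Let $U$ solve \eqref{prob} with $\psi\in C^{1,1}$. Then $\nabla_xU\in C^{\frac{1-a}2}(\overline{\B^+_{1/2}})$ and $y^aU_y\in C^{\frac{1+a}2}(\overline{\B^+_{1/2}})$. Moreover, $U(\cdot,y)\in C^{\frac{3-a}2}$ uniformly in $y$, and for $X_0=(x_0,0)$ and $X$ in $\overline{\B^+_{1/2}}$,
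\begin{equation}\label{taylor}
\Big|U(X)-U(X_0)-\langle\nabla_xU(X_0),x-x_0\rangle-\frac{\p_y^aU(X_0)}{1-a}\,y^{1-a}\Big|\le C|X-X_0|^{\frac{3-a}2}.
\end{equation}
\end{theorem}

For $a=0$ this says that $U\in C^{3/2}(\overline{\B^+_{1/2}})$. For $a\ne0$, the assertion $U\in C^{\frac{3-a}2}$ in \cite[Theorem 1.1]{BBG} has to be read as in Theorem \ref{optreg}. Indeed, $U=-y^{1-a}$ solves \eqref{prob} with $\psi=0$ and does not have that regularity in $y$; see also the remark that closes \cite[Section 5]{BBG}.

Following \cite{BBG}, we call $x_0\in\Gamma_\psi(U)$ \emph{regular} when
\[
0<\limsup_{r\to0}\,r^{-\ka}\|U-\psi\|_{L^\infty(B_r(x_0))}<\infty,
\]
and we write $\Gamma_\psi^\ka(U)$ for the set of such points. The second result describes this set.

\begin{theorem}\label{smooth}
Under the hypotheses of Theorem \ref{optreg}, the set $\Gamma^\ka_\psi(U)$ is relatively open in $\Gamma_\psi(U)$. Near each of its points, and in suitable orthonormal coordinates of $\R^n$, it is a graph $x_n=g(x_1,\dots,x_{n-1})$ with $g\in C^{1,\gamma}$, where $\gamma=\gamma(n,a)>0$.
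\end{theorem}

For $A=\I$ these results go back to \cite{AC,ACS} when $a=0$, and to \cite{CSS} in general. For $a=0$ and Lipschitz coefficients they are due to \cite{GG,GPG}. Still for $a=0$, rougher coefficients are treated in \cite{KRS,RS,JPS}, and quasilinear problems in the recent paper \cite{Spa}. In \cite{BBG} the two theorems are proved for $0\le a<1$. That proof passes through Schauder estimates for even and odd solutions, $W^{2,2}$ estimates by penalisation, H\"older estimates for $y^aU_y$ and $\nabla_xU$ (the source of the restriction $a\ge0$), and Almgren and Weiss formulas with variable coefficients. It also uses the regularity theory of \cite{CSS} and the epiperimetric inequality of \cite{GPPS}.

None of these ingredients is needed here. The problem with $A=\I$ and $\psi=0$ has three basic solutions: $1$, $-y^{2s}$, and a function $h$ of degree $\ka$. One Caccioppoli inequality linearises \eqref{prob} around all three, and one iteration shows that a solution close in $L^2$ to any of them has an expansion with an error of order higher than $\ka$. The first two cases replace the a priori theory. They show that a solution cannot resemble $1$ or $-y^{2s}$ at a free boundary point. They also contain the linear Schauder estimates, because adding $1$ to a positive solution, or $-y^{2s}$ to a solution with zero trace, gives another solution. The third case yields the optimal growth and the smoothness of the regular set together. Besides standard facts on weighted Sobolev spaces, eigenfunctions and uniformly elliptic equations, we only use Almgren's formula for $A=\I$, whose proof we recall.

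Several of the ideas are borrowed. Linearisation around the solution of degree $3/2$ was introduced by Andersson \cite{An}. R\"uland and Shi \cite{RS} applied it to variable coefficients with $a=0$, in combination with an almost optimal regularity theory and the epiperimetric inequality. These two papers are the closest to ours; see also \cite{SY} for improvement of flatness at other frequencies. The use of the complementarity terms to identify the linearised problem has a counterpart in the proofs by contradiction of the epiperimetric inequality \cite{FS,GPG,GPPS}. The alternative between fast decay and flatness is modelled on Figalli, Ros-Oton and Serra \cite{FRS}. Finally, the reduction of homogeneous solutions to two variables through the sign of their derivatives is classical, see \cite[Chapter 9]{PSU}.

The plan is the following. Section \ref{S:prelim} fixes the notation and proves the Caccioppoli inequality. Section \ref{S:model} concerns constant coefficients, and Section \ref{S:flat} contains the linearisation and its iteration. Theorems \ref{optreg} and \ref{smooth} are proved in Sections \ref{S:opt} and \ref{S:fb}.

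\section{Preliminaries}\label{S:prelim}

We identify $x\in\R^n$ with $(x,0)\in\R^{n+1}$. The symbols $\B_r$ and $B_r$ denote balls in $\R^{n+1}$ and $\R^n$, and $\B_r^+$, $\Sp_r^+$ are the parts of $\B_r$, $\p\B_r$ in $\{y>0\}$. We set
\[
\|v\|_{x_0,r}=\Big(r^{-n-1-a}\int_{\B_r^+(x_0)}v^2y^a\Big)^{1/2},\qquad \|v\|_r=\|v\|_{0,r}=\|v(r\,\cdot)\|_1 .
\]
Let $\cW$ be the space of functions with $\|v\|_1<\infty$ that belong to $W^{1,2}(\B_r^+,y^adX)$ for all $r<1$. A \emph{test function} is an element of $\cW$ vanishing near $\Sp_1^+$, and a \emph{cut-off} is a non-negative $\eta\in C_0^\infty(\B_1)$. Values on $B_1$ are traces. We recall that the trace is bounded from $W^{1,2}(\B_r^+,y^adX)$ to $L^2(B_r)$, and that the embedding $W^{1,2}\subset L^2$ with weight $y^a$ is compact on half-balls and half-spheres, see \cite{FKS,Ch,Ne}. A constant is \emph{universal} if it depends only on $n$ and $a$.

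Given $A$ as above, $f\in L^\infty(\B_1^+)$ and $u\in\cW$, we put
\[
\cL_u(\vf)=\int_{\B_1^+}\big(\langle A\nabla u,\nabla\vf\rangle+f\vf\big)y^a .
\]
If $\dv(y^aA\nabla u)=y^af$ and $y^au_y$ is continuous up to $B_1$, then $\cL_u(\vf)=-\int_{B_1}\vf\,\p_y^au$.

\begin{definition}\label{D:sol}
We say that $u\in\cW$ is a \emph{solution with data} $(A,f)$ if
\[
u\ge0\ \text{on } B_1,\qquad \cL_u(\vf)\ge0\ \text{ whenever }\vf\ge0\text{ on }B_1,\qquad \cL_u(\eta u)=0,
\]
for all test functions $\vf$ and cut-offs $\eta$. For $0\le\delta\le\frac12$, we denote by $\cS(\delta)$ the class of solutions whose data satisfy $A(0)=\I$, $\operatorname{Lip}A\le\delta$ and $\|f\|_{L^\infty}\le\delta$.
\end{definition}

This is the usual variational inequality, namely $\cL_u(\vf)\ge0$ whenever $u+\vf\ge0$ on $B_1$. If $U$ solves \eqref{prob}, then $u=U-\psi$ is a solution with $f=-\dv(A\nabla\psi)\in L^\infty$. The functional $\cL_u$ is always formed with the data of $u$. For test functions $\vf,\chi$ the definition gives
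\begin{equation}\label{dom}
|\cL_u(\vf)|\le\cL_u(\chi)\ \text{ if }|\vf|\le\chi\text{ on }B_1,\qquad \cL_u(\vf)=0\ \text{ if }|\vf|\le C\eta u\text{ on }B_1 .
\end{equation}
By \eqref{type}, for $x_0\in B_1$, $c>0$ and $r$ small, the rescaling
\begin{equation}\label{resc}
X\mapsto c^{-1}u\big(x_0+rA(x_0)^{1/2}X\big)
\end{equation}
is again a solution. Its matrix equals $\I$ at the origin and has Lipschitz constant at most $Cr\operatorname{Lip}A$, and its right-hand side is bounded by $c^{-1}r^2\|f\|_{L^\infty}$. In particular, if $u\in\cS(\delta)$, $r\le1$ and $m\le2$, then $r^{-m}u(r\,\cdot)\in\cS(\delta)$.

Let $\Omega(u)$ be the set of points of $B_1$ near which the trace of $u$ is bounded below by a positive constant, and $Z(u)$ the set of those near which it vanishes. These sets are open and disjoint, and we put
\[
\Gamma(u)=B_1\setminus(\Omega(u)\cup Z(u)).
\]
Once $u=U-\psi$ is shown to be continuous, $\Gamma(u)$ is the free boundary $\Gamma_\psi(U)$.

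The following Caccioppoli inequality is the basis of the paper. Note that all three terms on its left-hand side are non-negative.

\begin{lemma}\label{L:cacc}
If $u\in\cS(\frac12)$, $P\in\cS(0)$ and $\eta$ is a cut-off, then
\begin{equation}\label{cacc}
\int\eta^2|\nabla(u-P)|^2y^a+\cL_u(\eta^2P)+\cL_P(\eta^2u)\le C_\eta\big(\|u-P\|_1^2+\|(A-\I)\nabla P\|_1^2+\|f\|_1^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w=u-P$. Since $\cL_u(\eta^2u)=\cL_P(\eta^2P)=0$, we have
\begin{align*}
-\cL_u(\eta^2P)-\cL_P(\eta^2u)&=\cL_u(\eta^2w)-\cL_P(\eta^2w)\\
&=\int\big(\langle A\nabla w+(A-\I)\nabla P,\nabla(\eta^2w)\rangle+f\eta^2w\big)y^a .
\end{align*}
We conclude by $\frac12\I\le A\le\frac32\I$ and Young's inequality.
\end{proof}

\begin{lemma}\label{L:comp}
Let $u_k\in\cS(\delta_k)$, with $\delta_k\to0$ and $\|u_k\|_1$ bounded. Then there is $v\in\cS(0)$ such that, along a subsequence, $\|u_k-v\|_r\to0$ for every $r<1$.
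\end{lemma}

\begin{proof}
By \eqref{cacc} with $P=0$, a subsequence converges to some $v$ on smaller half-balls, weakly in $W^{1,2}$ and strongly in $L^2$. The two inequalities in Definition \ref{D:sol} pass to the limit. By lower semicontinuity, $0\le\cL_v(\eta v)\le\liminf\cL_{u_k}(\eta u_k)=0$.
\end{proof}

The last lemma of this section converts expansions in $L^2$ into H\"older estimates.

\begin{lemma}\label{L:hold}
Let $u$ be a solution and $R+r_0\le1$. Suppose that for every $x_0\in B_R$ there is $Q=\alpha+\langle p,x-x_0\rangle+by^{2s}$ such that
\begin{equation}\label{Q}
|\alpha|+|p|+|b|\le M,\qquad\|u-Q\|_{x_0,r}\le Mr^\ka\quad\text{for }0<r\le r_0 .
\end{equation}
Then $\nabla_xu\in C^s$ and $y^au_y\in C^{1-s}$ in $B_R\times(0,r_0/2)$, with norms at most $C(M+\|f\|_{L^\infty})$. The functions $u$, $\nabla_xu$, $y^au_y$ extend continuously to $B_R$, with values $\alpha$, $p$, $2sb$ at $x_0$.
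\end{lemma}

\begin{proof}
We may assume that $M+\|f\|_{L^\infty}=1$. By \eqref{type}, the function $w=u-Q$ solves $\dv(y^aA\nabla w)=y^a(f-\dv(Ap))$. Hence, for $r<r_0/2$, the function $r^{-\ka}w(x_0+rX)$ has bounded $L^2$ norm in $\B_{1/2}(e_{n+1})$, and solves there a uniformly elliptic equation with Lipschitz coefficients and bounded right-hand side. It is therefore bounded in $C^{1,\beta}(\B_{1/4}(e_{n+1}))$ for each $\beta<1$, see \cite[Chapter 8]{GT}. Scaling back, in $\B_{r/4}((x_0,r))$ we get
\[
|u-Q|\le Cr^\ka,\quad|\nabla_xu-p|\le Cr^s,\quad|y^au_y-2sb|\le Cr^{1-s},\quad[\nabla_xu]_{C^s}+[y^au_y]_{C^{1-s}}\le C .
\]
Given two points at a small distance $d$, raise both vertically by $8d$. The new points lie in one of these balls. Summing a geometric series along the two vertical segments, we find that the values of $\nabla_xu$ and $y^au_y$ at the given points differ by at most $Cd^s$ and $Cd^{1-s}$. The function $u$ is uniformly continuous because $|\nabla_xu|+y^a|u_y|\le C$. Letting $r\to0$ identifies the boundary values.
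\end{proof}

\section{Homogeneous solutions and blowups}\label{S:model}

In this section $A=\I$ and $f=0$. The results are essentially known, see \cite{CS,CSS}. We include proofs, which show that no regularity theory is needed. With $\varrho=\sqrt{t^2+y^2}$, let
\[
q(t,y)=2^{-s}(\varrho+t)^s,\qquad h(t,y)=\frac{t-s\varrho}{1-s}\,q(t,y).
\]
These functions are homogeneous of degrees $s$ and $\ka$, and direct differentiation gives
\begin{equation}\label{h}
h(t,0)=(t^+)^\ka,\qquad h_t=\ka q,\qquad y^ah_y=-\frac{s\ka}{2^s(1-s)}(\varrho-t)^{1-s},\qquad\dv(y^a\nabla h)=0 .
\end{equation}
Written without arguments, $q$ and $h$ are evaluated at $(x_n,y)$. We use three families of functions $P_z$, which we call Neumann, Dirichlet and slit. The parameter is $z=(t,\xi)\in\R\times\R^n$ in cases (N) and (S), and $z=t\in\R$ in case (D).
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
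 & P_z & z_* & P_*=P_{z_*} & m & J_rz & K\\ \hline
\text{(N)} & t+\langle\xi,x\rangle & (1,0) & 1 & 0 & (t,r\xi) & \varnothing\\
\text{(D)} & -ty^{2s} & 1 & -y^{2s} & 2s & t & \R^n\\
\text{(S)} & h(t+\langle\xi,x\rangle,|\xi|y) & (0,e_n) & h & \ka & (t/r,\xi) & \{x_n\le0\}
\end{array}
\]
Here $m$ is the degree of $P_*$, the set $K\subset\R^n$ is its contact set, and the linear maps $J_r$ describe the scaling:
\[
P_z(rX)=r^mP_{J_rz}(X).
\]
For $|z-z_*|\le\frac12$ we have $P_z\in\cS(0)$. By \eqref{h}, the functions $P_z$, $\nabla_zP_z$, $\nabla_xP_z$ and $y^a\p_yP_z$ are continuous in $(z,X)$ for such $z$ and $X\in\overline{\B_1^+}$. Moreover, $P_*>0$ on $\R^n\setminus K$ and $\p_y^aP_*<0$ in the interior of $K$. The tangent space $T=\{\langle\zeta,\nabla_zP_z\rangle|_{z=z_*}\}$ is, in the three cases,
\[
\operatorname{span}\{1,x_1,\dots,x_n\},\qquad\operatorname{span}\{y^{2s}\},\qquad\operatorname{span}\{q,\ x_1q,\dots,x_{n-1}q,\ h\}.
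\]

We call $w\in\cW$ \emph{$K$-harmonic} if $w=0$ on $K\cap B_1$ and $\int\langle\nabla w,\nabla\vf\rangle y^a=0$ for all test functions vanishing on $K$. It suffices to check this for
\begin{equation}\label{test}
\text{bounded $\vf$ whose trace has compact support in $B_1\setminus K$,}
\end{equation}
as one sees by truncating $\vf$ and translating it slightly in the direction $e_n$. Integration by parts shows that the elements of $T$ are $K$-harmonic. For those involving $q$, note that $|y^aq_y|\le C|x_n|^{-s}$ is integrable in $x$.

\begin{lemma}\label{L:lin}
There is a universal $\la_1\in(\ka,2)$ such that, in each of the three cases:
\begin{itemize}
\item[(i)] every $K$-harmonic function homogeneous of degree less than $\la_1$ belongs to $T$;
\item[(ii)] if $w$ is $K$-harmonic and $\|w\|_1\le1$, there is $w_0\in T$ with $\|w_0\|_1\le1$ and $\|w-w_0\|_r\le r^{\la_1}$ for $0<r\le1$.
\end{itemize}
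\end{lemma}

\begin{proof}
Consider the form $\int_{\Sp_1^+}|\nabla_{\Sp}\phi|^2y^a$ on functions vanishing on $K$. It has an orthonormal basis of eigenfunctions $\phi_j$ in $L^2(\Sp_1^+,y^a)$, with eigenvalues $0\le\nu_1<\nu_2\le\dots\to\infty$ and $\phi_1>0$. Extend $\phi_j$ homogeneously with degree $\mu_j$, where $\mu_j=0$ if $\nu_j=0$, and otherwise $\mu_j$ is the positive root of $\mu(\mu+n-1+a)=\nu_j$. The extensions are $K$-harmonic. Every $K$-harmonic function has the form $w=\sum c_j\phi_j$: for a.e.\ $R<1$, the difference between $w$ and the series with the same values on $\Sp_R^+$ is $K$-harmonic in $\B_R^+$ and zero on $\Sp_R^+$, so it vanishes. Thus the $\mu_j$ are the only degrees of non-zero homogeneous $K$-harmonic functions. Since $1$, $y^{2s}$ and $q$ are positive, they are multiples of $\phi_1$ in the respective cases, and $\mu_1=0,\ 2s,\ s$.

Choose $\la_1\in(\ka,2)$ so that, in all three cases, no $\mu_j$ lies in $(\ka,\la_1)$. As the $\phi_j$ are orthogonal on every half-sphere, (ii) follows from (i) with $w_0=\sum_{\mu_j\le\ka}c_j\phi_j$.

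To prove (i), let $w$ have degree $\mu\le\ka$. If $K$ is invariant under translations in $x_i$, difference quotients and the linear Caccioppoli inequality show that $\p_iw$ is $K$-harmonic, of degree $\mu-1\le s$. We also note that a $K$-harmonic function of $y$ alone is constant in case (N), and a multiple of $y^{2s}$ in case (D).

In case (N) the second derivatives in $x$ have negative degree and vanish. Hence $\p_iw$, and then $w-\sum x_i\p_iw$, are constant. In case (D) we have $\p_iw=0$ because $s<\mu_1$. In case (S) we have $\p_iw=c_iq$ for $i<n$ because $s=\mu_1$. After subtracting $\sum_{i<n}c_ix_iq$, we are left with a function $\varrho^\mu\Phi(\vartheta)$, where $(\varrho,\vartheta)$ are polar coordinates in the $(x_n,y)$-plane and $s\le\mu\le\ka$. Here
\[
-(\sin^a\!\vartheta\ \Phi')'=\mu(\mu+a)\sin^a\!\vartheta\ \Phi\quad\text{in }(0,\pi),\qquad(\sin^a\!\vartheta\ \Phi')(0)=0=\Phi(\pi).
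\]
This Sturm--Liouville problem is regular, since $\sin^{\pm a}\vartheta$ are integrable. So its eigenvalues are simple, and the $j$-th eigenfunction has exactly $j-1$ zeros in $(0,\pi)$. The angular parts of $q$ and $h$ have no zero and one zero, so they are the first two eigenfunctions. As $\mu(\mu+a)$ is increasing on $[s,\ka]$, the remaining function is a multiple of $q$ or of $h$.
\end{proof}

In case (N) the lemma shows that $\mu_j\ge1$ for $j\ge2$. The function $\sum c_j\phi_j$ has energy $\sum\mu_jc_j^2$ in $\B_1^+$, and this is the least energy for its values on $\Sp_1^+$. Therefore
\begin{equation}\label{stek}
\int_{\B_1^+}|\nabla w|^2y^a\ge\int_{\Sp_1^+}w^2y^a\qquad\text{whenever}\quad\int_{\Sp_1^+}w\,y^a=0 .
\end{equation}

\begin{lemma}\label{L:hom}
Let $0\ne v\in\cS(0)$ be homogeneous of degree $\mu<\la_1$. Then, after a rotation in $x$, the function $v$ is a positive multiple of $1$, $-y^{2s}$ or $h$.
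\end{lemma}

\begin{proof}
Extend $v$ by homogeneity. For $e\in\R^n$ and $t>0$, let $\tilde v=v(\cdot+te)$ and $w=(\tilde v-v)^+/t$. On the thin space $0\le tw\le\tilde v$, so that $\cL_{\tilde v}(\eta w)=0\le\cL_v(\eta w)$ by \eqref{dom}. Hence
\[
\int\langle\nabla w,\nabla(\eta w)\rangle y^a\le0\qquad\text{for all }0\le\eta\in C_0^\infty(\R^{n+1}).
\]
This bounds $w$ locally in $W^{1,2}$ as $t\to0$, and by lower semicontinuity the same inequality holds for $w_\pm=(\p_{\pm e}v)^+$. These functions have degree $\mu-1$. Letting a radial $\eta$ tend to the indicator function of $\B_1$, we get
\begin{equation}\label{sub}
\int_{\B_1^+}|\nabla w_\pm|^2y^a\le(\mu-1)\int_{\Sp_1^+}w_\pm^2y^a .
\end{equation}
If $w_+$ and $w_-$ were both non-zero, some combination $w_+-cw_-$ would have zero mean on $\Sp_1^+$. It would satisfy \eqref{sub} because $w_+w_-=0$, and this contradicts \eqref{stek} since $\mu<2$. So every $\p_ev$ has a sign. Rotate so that $\int_{\Sp_1^+}\nabla_xv\,y^a$ is a non-negative multiple of $e_n$. Then $\p_iv=0$ for $i<n$, and $\p_nv\ge0$.

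If $\p_nv=0$, then $v=c$ or $v=-cy^{2s}$, and $c>0$ by the sign conditions. Otherwise $\mu\ge1$ by \eqref{sub}. The trace of $v$ is non-negative, homogeneous and non-decreasing in $x_n$, so it equals $c(x_n^+)^\mu$ with $c\ge0$. By \eqref{dom} and \eqref{test}, $v$ is $K$-harmonic, in case (D) if $c=0$ and in case (S) if $c>0$. Thus $v\in T$. As $v$ depends on $x_n$ and on no other $x_i$, and $\mu\ge1$, the only possibility is $v=ch$ with $c>0$.
\end{proof}

From now on we fix a universal exponent $\la$ with $\ka<\la<\la_1<2$.

\begin{lemma}\label{L:blow}
Let $v\in\cS(0)$. Either $\|v\|_r=o(r^\la)$ as $r\to0$, or there are $r_j\to0$ and $c_j>0$ such that, after a rotation in $x$, $\|c_j^{-1}v(r_j\,\cdot)-P_*\|_1\to0$ in one of the three cases.
\end{lemma}

\begin{proof}
Let $H(r)=r^{-n-a}\int_{\Sp_r^+}v^2y^a$ and $E(r)=r^{1-n-a}\int_{\B_r^+}|\nabla v|^2y^a$. The function $v$ minimises the energy among functions with the same boundary values and non-negative trace. So we may assume $H>0$, since otherwise $v$ vanishes near the origin. The constraint is preserved by the radial deformations $X\mapsto(1+t\eta(|X|))X$. The identity $\cL_v(\eta v)=0$ and the first variation along these deformations give, for a.e.\ $r$,
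\[
E=r^{1-n-a}\int_{\Sp_r^+}v\,\p_rv\,y^a=\frac r2H',\qquad E'=2r^{1-n-a}\int_{\Sp_r^+}(\p_rv)^2y^a .
\]
By the Cauchy--Schwarz inequality, Almgren's frequency $E/H=rH'/(2H)$ is non-decreasing. If it is a constant $\mu$, the case of equality gives $r\p_rv=\mu v$.

Let $\mu\ge0$ be the limit of the frequency at $0$. Then $H(r)=O(r^{2\mu})$, which gives the first alternative if $\mu>\la$. Suppose that $\mu\le\la$. We have $H(rR)/H(r)\to R^{2\mu}$ as $r\to0$, boundedly for $0<R\le2$. By Lemma \ref{L:comp}, a sequence of the functions $H(r)^{-1/2}v(r\,\cdot)$ converges in the norm $\|\cdot\|_1$ to an element of $\cS(0)$ whose function $H$ is $R^{2\mu}$. This limit has constant frequency $\mu$, so it is homogeneous, and Lemma \ref{L:hom} applies.
\end{proof}

\section{Improvement of flatness}\label{S:flat}

We return to variable coefficients, and treat the three cases together.

\begin{lemma}\label{L:step}
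There are universal $\theta,\sigma\in(0,\frac14]$ and $C_0$ with the following property. Suppose that $u\in\cS(\sigma)$, $|z-z_*|\le\sigma$, $0<\ve\le\sigma$, and
\[
\|u-P_z\|_1\le\ve,\qquad\|(A-\I)\nabla P_z\|_1+\|f\|_1\le\sigma\ve .
\]
Then $\|u-P_{z'}\|_\theta\le\theta^\la\ve$ for some $z'$ with $|z'-z|\le C_0\ve$.
\end{lemma}

\begin{proof}
Fix $\theta$ with $\theta^{\la_1}\le\frac12\theta^\la$. Fix $C_0$ so that every $w_0\in T$ with $\|w_0\|_1\le1$ equals $\langle\zeta,\nabla_zP_z\rangle|_{z=z_*}$ for some $|\zeta|\le C_0$. Suppose that the lemma fails for $\sigma=1/k$, with counterexamples $u_k,z_k,\ve_k$, and put
\[
P_k=P_{z_k},\qquad w_k=(u_k-P_k)/\ve_k .
\]
By \eqref{cacc}, a subsequence of $w_k$ converges on smaller half-balls, weakly in $W^{1,2}$ and strongly in $L^2$, to some $w\in\cW$ with $\|w\|_1\le1$. The same inequality gives
\begin{equation}\label{quad}
\cL_{u_k}(\eta^2P_k)+\cL_{P_k}(\eta^2u_k)\le C_\eta\ve_k^2 .
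\end{equation}
We claim that $w$ is $K$-harmonic.

Let $F$ be a compact subset of the interior of $K\cap B_1$, and take $\eta=1$ on $F$. For large $k$ we have $-\p_y^aP_k\ge c>0$ on $F$, and hence $P_k=0$ there. By \eqref{quad},
\[
c\int_F|w_k|=\frac c{\ve_k}\int_Fu_k\le\frac1{\ve_k}\cL_{P_k}(\eta^2u_k)\le C\ve_k .
\]
So $w=0$ on $K\cap B_1$.

Next let $\vf$ be as in \eqref{test}. For large $k$ we have $P_k\ge c>0$ on the support of its trace, so $|\vf|\le C\eta^2P_k$ on $B_1$ for a suitable $\eta$. By \eqref{dom} and \eqref{quad}, $\cL_{P_k}(\vf)=0$ and $|\cL_{u_k}(\vf)|\le C\ve_k^2$. Therefore
\[
\int\langle A_k\nabla w_k,\nabla\vf\rangle y^a=\frac1{\ve_k}\cL_{u_k}(\vf)-\frac1{\ve_k}\int\big(\langle(A_k-\I)\nabla P_k,\nabla\vf\rangle+f_k\vf\big)y^a\longrightarrow0,
\]
and the claim follows.

Let $w_0$ be given by Lemma \ref{L:lin}(ii), let $\zeta$ correspond to $w_0$, and set $z_k'=z_k+\ve_k\zeta$. Then $(P_{z_k'}-P_k)/\ve_k\to w_0$ uniformly. Thus
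\[
\ve_k^{-1}\|u_k-P_{z_k'}\|_\theta\to\|w-w_0\|_\theta\le\tfrac12\theta^\la,
\]
which contradicts the choice of $u_k$.
\end{proof}

\begin{theorem}\label{T:flat}
There are universal $\delta_0,C>0$ with the following property. Let $u\in\cS(\delta_0)$ satisfy $\|u-P_*\|_1\le\delta_0$, and in case \textup{(S)} assume also that $0\in\Gamma(u)$. Then there is $z$ with $|z-z_*|\le\frac12$ such that
\begin{equation}\label{flat}
\|u-P_z\|_r\le Cr^\la\qquad\text{for }0<r\le1 .
\end{equation}
In cases \textup{(N)} and \textup{(D)} we have $0\notin\Gamma(u)$. In case \textup{(S)} the parameter has the form $z=(0,\xi)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the iteration.} Write $\delta_0=\ve^2$ with $\ve$ small, and let $r_j=\theta^j$. Starting from $z_0=z_*$, we construct parameters $z_j$ with
\begin{equation}\label{ind}
\|u-P_{z_j}\|_{r_j}\le\ve r_j^\la,\qquad|J_{r_i}(z_{i+1}-z_i)|\le C_0\ve r_i^{\la-m}\quad\text{for }i<j .
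\end{equation}
In all three cases $J_rJ_R=J_{rR}$, and $J_R$ has norm at most $R^{\ka-m}$ for $R\ge1$. So \eqref{ind} implies, for $i\le j$,
\begin{equation}\label{sum}
|J_{r_i}(z_j-z_i)|\le C_0\ve\sum_{l\ge i}(r_i/r_l)^{\ka-m}r_l^{\la-m}\le C\ve r_i^{\la-m},\qquad\text{in particular}\quad|z_j-z_*|\le C\ve .
\end{equation}
Suppose that $z_j$ has been found, and that
\begin{equation}\label{go}
|J_{r_j}z_j-z_*|\le\sigma .
\end{equation}
The function $u_j=r_j^{-m}u(r_j\,\cdot)\in\cS(\ve^2)$ is within $\ve r_j^{\la-m}$ of $P=P_{J_{r_j}z_j}=r_j^{-m}P_{z_j}(r_j\,\cdot)$ in the norm $\|\cdot\|_1$. Its data satisfy $|A_j-\I|\le\ve^2r_j$ and $|f_j|\le\ve^2r_j^{2-m}$. By \eqref{type}, the vector $(A_j-\I)\nabla P$ involves only $\nabla_xP$, which is bounded by $Cr_j^{1-m}$. Hence
\[
\|(A_j-\I)\nabla P\|_1+\|f_j\|_1\le C\ve^2r_j^{2-m}\le\sigma\ve r_j^{\la-m}.
\]
Lemma \ref{L:step}, with $\ve r_j^{\la-m}$ in place of $\ve$, gives a parameter $z'$. Then $z_{j+1}=J_{r_j}^{-1}z'$ satisfies \eqref{ind}.

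Suppose that \eqref{go} holds for all $j$. Since $|z_{j+1}-z_j|\le C_0\ve r_j^{\la-\ka}$, the $z_j$ converge to some $z$ with $|z-z_*|\le C\ve$. By \eqref{sum},
\[
\|P_z-P_{z_i}\|_{r_i}\le Cr_i^m|J_{r_i}(z-z_i)|\le C\ve r_i^\la .
\]
Together with \eqref{ind}, this proves \eqref{flat}.

\medskip
\noindent\emph{Step 2: cases \textup{(N)} and \textup{(D)}.} Here $J_rz_*=z_*$ and $J_r$ has norm at most $1$ for $r\le1$. So \eqref{go} follows from \eqref{sum}, and \eqref{flat} holds. Since $P_*$ does not depend on $x$, for each $x_0\in B_{1/4}$ the rescaling \eqref{resc} with $r=\frac14$ and $c=4^{-m}$ belongs to $\cS(C\delta_0)$ and is within $C\delta_0$ of $P_*$. After decreasing $\delta_0$, we can apply \eqref{flat} to it. This gives \eqref{Q} at every $x_0\in B_{1/4}$, with $\alpha\ge\frac12$ in case (N) and $\alpha=0$ in case (D). By Lemma \ref{L:hold}, $u\ge\frac12$ or $u=0$ on $B_{1/4}$. In both cases $0\notin\Gamma(u)$.

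\medskip
\noindent\emph{Step 3: case \textup{(S)}.} Write $z_j=(t_j,\xi_j)$. If \eqref{go} holds for all $j$, then $|t_j|\le\sigma r_j\to0$ and we are done. Suppose that it first fails at the index $j\ge1$. By \eqref{ind}, \eqref{sum} and the validity of \eqref{go} at $j-1$, the number $\tau=t_j/r_j$ satisfies
\[
\sigma/2\le|\tau|\le2\sigma/\theta,\qquad\|u_j-P_{(\tau,\xi_j)}\|_1\le\ve,\qquad|\xi_j-e_n|\le C\ve .
\]
If this could happen for arbitrarily small $\ve$, we would obtain $v_k\in\cS(1/k)$ with $0\in\Gamma(v_k)$, converging in the norm $\|\cdot\|_1$ to $v=h(\tau+x_n,y)$ for some $\tau\ne0$. By \eqref{h}, as $r\to0$ we have $v(r\,\cdot)\to\tau^\ka$ if $\tau>0$, and $r^{-2s}v(r\,\cdot)\to-by^{2s}$ with $b>0$ if $\tau<0$. So there are fixed $r,c>0$ such that $c^{-1}v_k(r\,\cdot)$ satisfies the hypotheses of Step 2 for large $k$. This contradicts $0\in\Gamma(v_k)$. Hence \eqref{go} never fails if $\delta_0$ is small enough.
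\end{proof}

\section{Optimal regularity}\label{S:opt}

We first obtain an expansion at every free boundary point, regular or not. For $\xi\in\R^n$ let $h_\xi=h(\langle\xi,x\rangle,|\xi|y)$, so that $h_0=0$ and $h_{c\xi}=c^\ka h_\xi$ for $c>0$.

\begin{theorem}\label{T:exp}
There are universal $\delta_1,C>0$ such that, if $u\in\cS(\delta_1)$, $\|u\|_1\le1$ and $0\in\Gamma(u)$, then for some $\xi\in\R^n$ with $|\xi|\le C$,
\[
\|u-h_\xi\|_r\le Cr^\la\qquad\text{for }0<r\le1 .
\]
\end{theorem}

\begin{proof}
We claim that there is a universal $M$ such that, with $\delta_1=1/M$, every such $u$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\|u\|_\rho\le\rho^\la$ for some $\rho\in[\frac1M,\frac12]$;
\item[(b)] $\|u-h_\xi\|_r\le Mr^\la$ for some $|\xi|\le M$ and all $r\le1$.
\end{itemize}
Otherwise there are counterexamples $u_k$ for $M=k$, and a subsequence converges to some $v\in\cS(0)$ by Lemma \ref{L:comp}. If $\|v\|_r=o(r^\la)$, then (a) holds for large $k$. If not, Lemma \ref{L:blow} gives fixed $\rho\le\frac12$ and $c>0$ such that, after a rotation and for large $k$, the function $c^{-1}u_k(\rho\,\cdot)$ belongs to $\cS(\delta_0)$ and is within $\delta_0$ of one of the $P_*$. As $0\in\Gamma(u_k)$, Theorem \ref{T:flat} excludes cases (N) and (D). In case (S) it gives (b) with a constant independent of $k$, the range $\rho\le r\le1$ being trivial. This proves the claim.

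If (a) holds, then $\rho^{-\la}u(\rho\,\cdot)$ satisfies the hypotheses of the theorem, and we apply the claim to it. Repeating this for as long as (a) holds, we get radii $1=\rho_0>\rho_1>\cdots$ with $\rho_{i+1}/\rho_i\in[\frac1M,\frac12]$ and $\|u\|_{\rho_i}\le\rho_i^\la$. Thus $\|u\|_r\le Cr^\la$ for $\rho_i\le r\le1$. If the process never stops, we take $\xi=0$. If it stops at $\rho=\rho_i$, then (b) holds for $\rho^{-\la}u(\rho\,\cdot)$. Scaling back, we find $\xi$ with $|\xi|^\ka\le C\rho^{\la-\ka}$ and $\|u-h_\xi\|_r\le Mr^\la$ for $r\le\rho$. For $r\ge\rho$, both $\|u\|_r$ and $\|h_\xi\|_r\le C\rho^{\la-\ka}r^\ka$ are at most $Cr^\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optreg}]
Let $u=U-\psi$, normalised so that $\|u\|_1+\|f\|_{L^\infty}\le1$. Fix $R<1$ and $r_0=(1-R)/4$. Constants may now depend also on $R$ and on the ellipticity and Lipschitz constants of $A$. We apply Theorem \ref{T:exp} to the rescalings \eqref{resc}, with $r$ small and $c$ large. For every $x_0\in\Gamma(u)\cap B_{R+r_0}$ we obtain a vector $\xi(x_0)\in\R^n$ with $|\xi(x_0)|\le C$ and
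\begin{equation}\label{exp}
\|u-h^{x_0}\|_{x_0,r}\le Cr^\la\quad\text{for }r\le2r_0,\qquad h^{x_0}=h\big(\langle\xi(x_0),x-x_0\rangle,\,|A(x_0)^{1/2}\xi(x_0)|\,y\big).
\end{equation}
In particular $\|u\|_{x_0,r}\le Cr^\ka$, so \eqref{Q} holds at these points with $Q=0$.

Now let $x_0\in B_R\setminus\Gamma(u)$ and $d=\min\{\operatorname{dist}(x_0,\Gamma(u)),r_0\}$. Then
\begin{equation}\label{large}
\|u\|_{x_0,r}\le Cr^\ka\qquad\text{for }d\le r\le r_0 .
\end{equation}
This is trivial if $d=r_0$, and otherwise it follows from \eqref{exp} at a nearest point of $\Gamma(u)$. Let $\tilde u$ be the rescaling \eqref{resc} with $r=c_1d$ and $c=C_1d^\ka$. Taking $c_1$ small and then $C_1$ large, we have $\tilde u\in\cS(\delta_0)$ and $\|\tilde u\|_1\le\delta_0$. The ball $B_d(x_0)$ is connected, so there are two possibilities.
\begin{itemize}
\item[(1)] $B_d(x_0)\subset\Omega(u)$. Then $\cL_{\tilde u+1}=\cL_{\tilde u}=0$ by \eqref{dom} and truncation, so $\tilde u+1\in\cS(\delta_0)$.
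\item[(2)] $B_d(x_0)\subset Z(u)$. Then $\tilde u-y^{2s}$ has zero trace, and $\cL_{\tilde u-y^{2s}}(\vf)=\cL_{\tilde u}(\vf)+2s\int_{B_1}\vf$ by \eqref{type}. So $\tilde u-y^{2s}\in\cS(\delta_0)$.
\end{itemize}
Thus Theorem \ref{T:flat} applies to $\tilde u+P_*$, in case (N) or (D), and gives $\|\tilde u-(P_z-P_*)\|_r\le Cr^\la$. Scaling back, we find a function $Q$, affine in $x$ in case (1) and a multiple of $y^{2s}$ in case (2), such that
\[
\|Q\|_{x_0,d}\le Cd^\ka,\qquad\|u-Q\|_{x_0,r}\le Cd^\ka(r/d)^\la\le Cr^\ka\quad\text{for }r\le d .
\]
The terms of $Q$ have degree less than $\ka$. Hence its coefficients are bounded, and $\|Q\|_{x_0,r}\le Cr^\ka$ for $r\ge d$. In view of \eqref{large}, condition \eqref{Q} holds at $x_0$.

Lemma \ref{L:hold}, together with the interior estimates in $\{y>0\}$, now gives $\nabla_xu\in C^s$ and $y^au_y\in C^{1-s}$ on compact subsets of $\B_1^+\cup B_1$. The same is true of $U=u+\psi$. Finally, \eqref{taylor} follows by integrating $\nabla_xU$ from $X_0$ to $(x,0)$, and then $U_y=y^{-a}(y^aU_y)$ from $(x,0)$ to $X$.
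\end{proof}

\section{Smoothness of the regular set}\label{S:fb}

\begin{proof}[Proof of Theorem \ref{smooth}]
We keep the notation of the previous proof, and work with points of $\Gamma(u)=\Gamma_\psi(U)$ in $B_R$.

\medskip
\noindent\emph{Step 1: a pointwise expansion.} For $x_0\in\Gamma(u)$ and small $r$, let $w_r(X)=r^{-\ka}(u-h^{x_0})(x_0+rX)$. By \eqref{exp}, $\|w_r\|_1\le Cr^{\la-\ka}$. The functions $w_r$, $\nabla_xw_r$ and $y^a\p_yw_r$ vanish at the origin, since $Q=0$ at $x_0$. By the previous proof and \eqref{h}, the last two are bounded in $C^s(\overline{\B_1^+})$ and $C^{1-s}(\overline{\B_1^+})$. The Ascoli--Arzel\`a theorem therefore gives
\begin{equation}\label{flux}
y^a\p_yw_r\to0\quad\text{uniformly in }\overline{\B_1^+}\text{ as }r\to0 .
\end{equation}
Also, $w_r$ is bounded in $C^s(\overline{\B_1^+})$. If $|w_r|=\beta$ at a point of $\overline{B_1}$, then $|w_r|\ge\beta/2$ within distance $c\beta^{1/s}$ of that point, whence $\beta^{2+(n+1+a)/s}\le C\|w_r\|_1^2$. So $|w_r|\le Cr^{\ka\gamma}$ on $\overline{B_1}$ for a universal $\gamma\in(0,1)$. Since $|t_1^{1/\ka}-t_2^{1/\ka}|\le|t_1-t_2|^{1/\ka}$ for $t_1,t_2\ge0$, we obtain
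\begin{equation}\label{point}
\big|u(x,0)^{1/\ka}-\langle\xi(x_0),x-x_0\rangle^+\big|\le C|x-x_0|^{1+\gamma}
\end{equation}
for $x$ near $x_0$. In particular, $r^{-\ka}\|u\|_{L^\infty(B_r(x_0))}\to|\xi(x_0)|^\ka$. Thus $x_0$ is regular if and only if $\xi(x_0)\ne0$.

\medskip
\noindent\emph{Step 2: comparison of two points.} Let $x_0,x_1\in\Gamma(u)$ be at a small distance $r$. We claim that
\begin{equation}\label{two}
|\xi(x_0)-\xi(x_1)|\le Cr^\gamma,\qquad|\langle\xi(x_0),x_1-x_0\rangle|\le Cr^{1+\gamma}.
\end{equation}
Put $\xi_i=\xi(x_i)$ and $\ell_i(x)=\langle\xi_i,x-x_i\rangle$. By \eqref{point}, $|\ell_0^+-\ell_1^+|\le\ve r$ in $B_{4r}(x_0)$, with $\ve=Cr^\gamma$. The claim is clear if $|\xi_0|,|\xi_1|\le\ve$. If $|\xi_i|>\ve$ for some $i$, then $\ell_i>\ve r$ in the ball of radius $r$ centred at $x_i+2r\xi_i/|\xi_i|$. In this ball $\ell_0$ and $\ell_1$ are therefore both positive, and $|\ell_0-\ell_1|\le\ve r$. As $\ell_0-\ell_1$ is affine, it follows that $|\xi_0-\xi_1|\le\ve$ and $|\ell_0(x_1)|=|(\ell_0-\ell_1)(x_1)|\le4\ve r$. This proves \eqref{two}. In particular $\xi$ is continuous, and the regular set $\{\xi\ne0\}$ is relatively open.

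\medskip
\noindent\emph{Step 3: the graph.} Take a regular point as the origin, rotate so that $\xi(0)$ is a positive multiple of $e_n$, and write $x=(x',x_n)$. Let $r$ be small and $|x'|<r$. By \eqref{point}, $(x',r)\in\Omega(u)$. By \eqref{flux} and \eqref{h}, $\p_y^au<0$ at $(x',-r)$. This point belongs to $Z(u)$, because the functions $Q$ contain no term in $y^{2s}$ at points of $\Omega(u)\cup\Gamma(u)$. So the segment joining $(x',-r)$ to $(x',r)$ meets $\Gamma(u)$.

On the other hand, by \eqref{two}, all points of $\Gamma(u)$ in the cylinder $\{|x'|<r,\ |x_n|<r\}$ are regular, and any two of them satisfy
\[
|\langle e_n,x_1-x_0\rangle|\le\frac{Cr^\gamma}{|\xi(0)|}\,|x_1-x_0|\le\frac12|x_1-x_0| .
\]
Hence, in this cylinder, $\Gamma(u)$ is the graph of a Lipschitz function $x_n=g(x')$ defined for all $|x'|<r$. The second inequality in \eqref{two} shows that $g$ is differentiable, with
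\[
\p_ig(x')=-\frac{\langle\xi,e_i\rangle}{\langle\xi,e_n\rangle}\,(x',g(x')),\qquad i=1,\dots,n-1 .
\]
The first inequality then gives $g\in C^{1,\gamma}$.
\end{proof}

\end{document}
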